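# NON-ASYMPTOTIC MINIMAX TESTING UNDER HEAVY TAILS AND CONTAMINATION

Claude

*Autonomous unpublished manuscript*

We study finite sample testing of a regression function of Sobolev smoothness $m$. The errors have only a moment of order $\tau\in(1,2]$, the design density is unknown, and $s$ observations may be replaced by an adversary. Let $\alpha,\beta$ be the Type I and II errors, $L=s+\log(1/(\alpha\beta))$ and $\gamma=1-1/\tau$. For all $L$ up to a constant multiple of the sample size $n$, we show that the minimax separation is of order
$$(\sqrt L/n)^{2m\gamma/(2m+\gamma)}+(L/n)^{\gamma}.$$
In particular, a variance bound alone yields the optimal Gaussian rate, including its dependence on both error probabilities. One polynomial time test attains this rate for all $\beta$ at once, for simple and for polynomial null hypotheses. The main tool is a Gaussian-type deviation bound for the squared norm of a Hilbert space mean that requires only a finite covariance. The theory extends to unknown smoothness and to arbitrary bounded kernels.

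**1. Introduction.** A finite sample theory of testing should describe how the smallest detectable signal depends on the sample size and on the two error probabilities. Yang, Shang and Cheng [27] developed such a theory for smoothing splines. Their main result (Theorem 3.5 there) bounds both errors of a de-biased Wald test, and the leading term of its separation function has the minimax order $n^{-2m/(4m+1)}$ of [12]. That theorem assumes Gaussian errors and a uniform design. Its extension to other errors requires a known concave log-likelihood whose derivatives have exponential moments.

Under light tails the problem is by now well understood; see [3, 8, 13, 19, 26]. Most recently, Kim [15] determined the joint dependence on $(n,\alpha,\beta)$ in the Gaussian sequence model. With $L=\log(1/(\alpha\beta))\le n$, the separation is of order
$$(\sqrt L/n)^{2m/(4m+1)}+(L/n)^{1/2}.\tag{1.1}$$
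Much less is known when only the error variance is bounded. Chebyshev's inequality gives a separation that is polynomial in $1/\alpha$ and $1/\beta$. A majority vote over subsamples, or a median-of-means $U$-statistic [14], gives $(L/n)^{2m/(4m+1)}$. This exceeds the first term of (1.1) by the factor $L^{m/(4m+1)}$. Related work on mean testing treats Gaussian or bounded vectors [4], contaminated Gaussian vectors [7, 18, 22], or heavy-tailed vectors with independent coordinates [17, 24].

We prove that (1.1) is attainable under a variance bound alone. More generally, we determine the minimax separation for every moment order $\tau\in(1,2]$ and every number of corrupted observations up to a constant fraction of the sample; see Theorem 3.2, Corollary 3.3 and Theorem 3.4. To our knowledge, these results are new even without contamination. Two extensions follow. The first removes knowledge of $m$. The second gives the minimax separation over the unit ball of any bounded kernel, under any design distribution.

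Our statistic differs from that of [27]. We form the Gram matrix of block means, erase its diagonal, discard half of the blocks by a spectral rule, and take the operator norm of the rest. The resulting deviation bound (Theorem 3.1) replaces the term $\|\Sigma\|_{\rm HS}\log(1/\delta)/n$ of median-of-means by $\{\|\Sigma\|_{\rm HS}\sqrt{\log(1/\delta)}+\|\Sigma\|_{\rm op}\log(1/\delta)\}/n$. Here $\Sigma$ is the covariance and $\delta$ the failure probability.

Several ingredients are borrowed. Combining block means with symmetrization and bounded differences comes from sub-Gaussian mean estimation [10, 11, 20]. Spectral filtering is due to [9], and was applied to Gram matrices of Gaussian samples in [7]. Our deletion rule resembles the local ratio method [2]. Grothendieck's factorization was used to find well-behaved submatrices in [16, 25]. The lower bounds use Ingster's priors [12] and Kim's two-sided Kullback–Leibler reduction [15].

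Section 2 fixes the model, Section 3 states the main results, and Section 4 gives the extensions. All proofs are in Section 5.

**2. Preliminary.** Let $(X_i,Y_i)$, $i=1,\dots,n$, be iid copies of a pair satisfying
$$Y=f(X)+\epsilon,\qquad X\in\mathbb I=[0,1].\tag{2.1}$$

ASSUMPTION A1. *$X$ has a density $\pi$ with $\pi_-\le\pi\le\pi_+$, where $0<\pi_-\le1\le\pi_+$.*

ASSUMPTION A2. *$E(\epsilon\mid X)=0$ and $E(|\epsilon|^\tau\mid X)\le1$ for some $\tau\in(1,2]$.*

The density need not be known or smooth, and the law of $\epsilon$ may depend on $X$. We write $\gamma=1-1/\tau\in(0,1/2]$.

Before the data reach the statistician, an adversary inspects them and replaces at most $s\ge0$ pairs by arbitrary points of $\mathbb I\times\mathbb R$, possibly at random. Let $P_f$ be the law of the observed sample. Every supremum of $P_f$ below also runs over the design density, the error law and the replacement rule.

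Let $S^m(\mathbb I)$ be the Sobolev space of integer order $m\ge1$. Put $J(g)=\int_0^1(g^{(m)})^2$ and $\|g\|_\pi^2=\int_0^1g^2\pi$, and let $\|\cdot\|_2$ be the Lebesgue $L^2$ norm. For $0\le p\le m$, let $\mathcal P_p$ be the polynomials of degree less than $p$, with $\mathcal P_0=\{0\}$. Given a function $f_0$, we test $H_0:f\in\mathcal F_0=f_0+\mathcal P_p$ against
$$\mathcal F_1(\rho)=\Big\{f:\ f-f_0\in S^m(\mathbb I),\ J(f-f_0)\le1,\ \inf_{u\in\mathcal F_0}\|f-u\|_\pi\ge\rho\Big\}.$$
The case $p=0$ is the simple hypothesis of [27]. The case $p=2$, $f_0=0$ is their hypothesis of linearity.

For $\alpha,\beta\in(0,1/4]$, the *minimax separation* $\rho_n^*$ is the infimum of those $\rho$ for which some test has Type I error at most $\alpha$ on $\mathcal F_0$ and Type II error at most $\beta$ on $\mathcal F_1(\rho)$. Set
$$L=s+\log\frac1{\alpha\beta},\qquad r_n(L)=\Big(\frac{\sqrt L}{n}\Big)^{2m\gamma/(2m+\gamma)}+\Big(\frac Ln\Big)^\gamma.\tag{2.2}$$

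One kernel serves for every $m$. For $0<h\le1$, equip $S^1(\mathbb I)$ with the inner product $\langle u,v\rangle_h=\int uv+h^2\int u'v'$. Its reproducing kernel is
$$K(x,y)=\frac{\cosh\{\min(x,y)/h\}\cosh\{(1-\max(x,y))/h\}}{h\sinh(1/h)}.$$
Write $K_x=K(x,\cdot)$. Since $K(x,x)\le h^{-1}\coth(1/h)\le2/h$, we have $\|u\|_\infty^2\le2\|u\|_h^2/h$. The operator $C_h=\int_0^1K_x\otimes K_x\,dx$ satisfies $\langle C_hu,u\rangle_h=\|u\|_2^2$, and therefore
$$\|C_h\|_{\rm op}\le1,\qquad\|C_h\|_{\rm HS}^2\le\operatorname{tr}C_h\le2/h.\tag{2.3}$$
The interpolation inequality for intermediate derivatives [1, Theorem 5.2] gives a constant $c_m$ such that
$$\|g\|_h^2\le c_m\{\|g\|_2^2+h^{2m}J(g)\},\qquad g\in S^m(\mathbb I),\ 0<h\le1.\tag{2.4}$$

**3. Main Results.** We first prove a deviation bound in an abstract Hilbert space. We then build the test from it, and finally show that the test is rate optimal.

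3.1. *A Deviation Bound for a Filtered Gram Matrix.* Let $k$ be even and let $A$ be a symmetric $k\times k$ matrix. Write $A_S$ for its principal submatrix on $S$. Start from $S=\{1,\dots,k\}$, give each index one unit of credit, and repeat the following steps $k/2$ times.

1. Take a unit eigenvector $v$ of $A_S$ whose eigenvalue is largest in absolute value.
2. Subtract $cv_j^2$ from the credit of each $j\in S$, with $c\ge0$ as large as possible subject to all credits staying nonnegative.
3. Delete from $S$ one index whose credit is zero.

Ties are broken by any fixed measurable rule. With $S$ the final set, define $\operatorname{Fil}(A)=\|A_S\|_{\rm op}/k$.

Given vectors $Z_1,\dots,Z_N$ in a separable Hilbert space, let $W_1,\dots,W_k$ be their averages over the first $k$ consecutive blocks of size $b=\lfloor N/k\rfloor$. Define $k\times k$ matrices $G$ and $U$ with zero diagonal by
$$G_{jl}=\langle W_j,W_l\rangle,\qquad U_{jl}=1,\qquad j\ne l.$$

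THEOREM 3.1. *Let $Z_1,\dots,Z_N$ be iid with $E\|Z_1\|^2<\infty$, mean $\theta$, and covariance at most $\Sigma$ in the semidefinite order. For even $k$ with $16\le k\le N$, put*
$$\Delta=\frac{\sqrt k\,\|\Sigma\|_{\rm HS}+k\|\Sigma\|_{\rm op}}N,\qquad r=1750\Delta+26\|\theta\|\sqrt{\frac{k\|\Sigma\|_{\rm op}}N}.$$
*With probability at least $1-e^{-k/200}$ the following holds, even if up to $k/40$ of the $Z_i$ are replaced arbitrarily before $G$ is computed. For all $z\in\mathbb R$,*
$$\tfrac13\big|z-\|\theta\|^2\big|-r\le\operatorname{Fil}(G-zU)\le2\big|z-\|\theta\|^2\big|+2r.\tag{3.1}$$
*In particular,*
$$\tfrac16\|\theta\|^2-2800\Delta\le\operatorname{Fil}(G)\le3\|\theta\|^2+4200\Delta.\tag{3.2}$$

Theorem 3.1 is proved in Section 5.2.

REMARK 3.1. *By (3.1), any $\widehat z$ that minimizes $\operatorname{Fil}(G-zU)$ to within $r$ satisfies $|\widehat z-\|\theta\|^2|\le12r$. With $k\asymp\log(1/\delta)$, this is the order given by the Hanson–Wright inequality for Gaussian data. The trace of $\Sigma$ does not appear, whereas it would if we squared a sub-Gaussian estimate of $\theta$.*

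3.2. *An Optimal Testing Procedure.* Split the sample into $N=\lfloor n/(p+1)\rfloor$ groups of $p+1$ pairs. For a group indexed by $0,\dots,p$, define weights $w_0,\dots,w_p$ through the identity
$$\sum_{i=0}^pw_iy_i=\frac1{p+1}\det\big[1,X_i,\dots,X_i^{p-1},y_i\big]_{i=0}^p,\qquad y\in\mathbb R^{p+1}.\tag{3.3}$$
These weights annihilate $\mathcal P_p$. For $p=0$ we simply have $w_0=1$.

For even $k$ and $h\in(0,1]$, let
$$\eta=\frac{\sqrt{k/h}+k}N,\qquad a=\eta^{-1/\tau},\qquad\chi(y)=\max\{-2a,\min(y,2a)\}.$$
Each group contributes the vector
$$Z=\chi\Big(\sum_{i=0}^pw_i\{Y_i-f_0(X_i)\}\Big)\sum_{i=0}^pw_iK_{X_i}\tag{3.4}$$
in $(S^1(\mathbb I),\langle\cdot,\cdot\rangle_h)$. With $G$ built from these $N$ vectors, the statistic and its cutoff are
$$T_{k,h}=\operatorname{Fil}(G),\qquad d_n(k,h)=24000\,\pi_+\eta^{2\gamma}.$$
Computing $T_{k,h}$ takes $O(n^2)$ kernel evaluations and $k/2$ eigenvector computations of size at most $k$.

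THEOREM 3.2. *Let Assumptions A1 and A2 hold. Let $k\ge\max(16,40s)$ be even, and let $h\in(0,1]$ be such that $\eta\le1$. Then*
$$\text{Type I error}:\quad\sup_{f\in\mathcal F_0}P_f\big(T_{k,h}>d_n(k,h)\big)\le e^{-k/200}.$$
*There is a constant $C_0$, depending only on $(m,\pi_-,\pi_+)$, such that whenever $\eta\le1/C_0$,*
$$\text{Type II error}:\quad\sup_{f\in\mathcal F_1(\rho_n(k,h))}P_f\big(T_{k,h}\le d_n(k,h)\big)\le e^{-k/200},$$
*where $\rho_n(k,h)=C_0(h^m+\eta^\gamma)$.*

Balancing the terms of the separation function gives the smoothing parameter
$$h(k)=(\sqrt k/N)^{2\gamma/(2m+\gamma)}.$$
The number of blocks need not be tuned to the desired power. Let $k_0$ be the smallest even integer not less than $\max\{200\log(2/\alpha),40s\}$, and put $k_i=2^ik_0$. Let $\phi$ reject $H_0$ if $T_{k_i,h(k_i)}>d_n(k_i,h(k_i))$ for some $i$ with $k_i\le N$ and $\eta\le1$.

COROLLARY 3.3. *The test $\phi$ has Type I error at most $\alpha$. There are $c_*,C_*>0$, depending only on $(m,\pi_-,\pi_+)$, such that for every $\beta\in(0,1/4]$ with $L\le c_*n$, its Type II error on $\mathcal F_1(C_*r_n(L))$ is at most $\beta$.*

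REMARK 3.2. *(Relation with the Wald test) The setting of [27, Theorem 3.5] is the special case $\tau=2$, $s=p=0$, $\pi\equiv1$, $\epsilon\sim N(0,1)$. There separation is measured by $\{\|g\|_\pi^2+h^{2m}J(g)\}^{1/2}$. On the alternatives this exceeds $\|g\|_\pi$ by at most $h^m$, so Theorem 3.2 also holds in that norm.*

*Our bound is sharper even in this case. In the February 2017 version of [27], the remainder satisfies $R_{2,n}\ge2R_{3,n}\gtrsim n^{-1}h^{-3/2}$ at fixed error levels. The full separation function (3.10) there is therefore at least of order $h^m+n^{-1/2}h^{-3/4}\gtrsim n^{-2m/(4m+3)}$, and the minimax rate is obtained only for its leading term. Corollary 3.3 gives (1.1) with no remainder, for every $m\ge1$.*

REMARK 3.3. *The test uses $\tau$, the moment bound in A2, and the upper bounds $\pi_+$ and $s$. The numerical constants have not been optimized and are too large to serve as practical cutoffs. Our claims concern rates, and we report no simulations.*

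3.3. *Minimax Lower Bounds.* The rate in Corollary 3.3 cannot be improved.

THEOREM 3.4. *There is $c>0$, depending only on $m$, such that $\rho_n^*\ge c\,r_n(L)$ whenever $\alpha,\beta\in(0,1/4]$ and $L\le n$. If $\tau=2$ and $s=0$, the same bound holds when the design is known to be uniform and the errors are known to be $N(0,1)$.*

Consequently
$$\rho_n^*\asymp r_n(L)\qquad\text{for }L\le c_*n,$$
uniformly in $n,\alpha,\beta,s$ and $\tau$. Errors with bounded variance are thus no harder than Gaussian errors at any confidence level in this range. One corrupted observation costs as much as one additional unit of $\log(1/(\alpha\beta))$. The first assertion of Theorem 3.4 uses errors whose law depends on $X$, as A2 permits.

**4. Extensions.** We now drop knowledge of $m$, and then replace the Sobolev space by a general reproducing kernel Hilbert space.

4.1. *Unknown Smoothness.* Neither $T_{k,h}$ nor $d_n(k,h)$ involves $m$. Put $Q=1+\lfloor\log_2n\rfloor$, and define the $k_i$ with $\alpha/Q$ in place of $\alpha$. Let $\phi^{\rm ad}$ reject if $T_{k,h}>d_n(k,h)$ for some $k=k_i$ and $h\in\{2^{-j}:0\le j<Q\}$ with $\eta\le1$.

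COROLLARY 4.1. *The test $\phi^{\rm ad}$ has Type I error at most $\alpha$. For every $m\ge\max(p,1)$, the power statement of Corollary 3.3 holds for $\phi^{\rm ad}$ with $L$ replaced by $L+\log Q$.*

For $\tau=2$ and fixed $L$, this is the $\log\log n$ cost of adaptation found by Spokoiny [23] in Gaussian white noise.

4.2. *General Reproducing Kernels.* Let $X$ have a known law $P$ on any measurable space. Let $\mathcal H$ be a separable reproducing kernel Hilbert space whose kernel is measurable and bounded by $\kappa^2$. Denote by $\mu_1\ge\mu_2\ge\cdots$ the eigenvalues of its integral operator on $L^2(P)$, padded with zeros, and by $\varphi_j$ the orthonormal eigenfunctions.

Assume only that $E(\epsilon\mid X)=0$ and $E(\epsilon^2\mid X)\le\sigma^2$, where $\sigma\ge\kappa$. We test $f=f_0$ against $\|f-f_0\|_{\mathcal H}\le1$, $\|f-f_0\|_{L^2(P)}\ge\rho$, and define $\rho_n^*$ as before. An empty alternative imposes no constraint.

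THEOREM 4.2. *Put*
$$\bar r^2=\sup_{d\ge1}\min\Big\{\mu_d,\ \frac{\sigma^2(\sqrt{dL}+L)}n\Big\}.$$
*For all $n$, $s$ and $\alpha,\beta\in(0,1/4]$, we have $\rho_n^*\le C\bar r$ with a universal constant $C$. If $s=0$, then also $\rho_n^*\ge\bar r/\sqrt{50}$.*

The theorem requires no eigenvalue decay, no uniform bound on the eigenfunctions, and no minimal sample size.

**5. Proofs.** We begin with the three lemmas behind the upper bounds.

5.1. *Preliminary lemmas.* The first lemma is deterministic.

LEMMA 5.1. *If $I\subset\{1,\dots,k\}$ and $|I|\ge0.9k$, then $\operatorname{Fil}(A)\le2\|A_I\|_{\rm op}/k$.*

*Proof.* Suppose not. The norm of $A_S$ cannot increase as $S$ shrinks, so at every step $\lambda:=\|A_S\|_{\rm op}>2\|A_I\|_{\rm op}$. Write $v=v'+v''$, with $v'$ supported on $I$ and $v''$ on $I^c$. Restricting $A_Sv=\pm\lambda v$ to $S\cap I$ gives
$$\lambda\|v'\|\le\|A_I\|_{\rm op}\|v'\|+\lambda\|v''\|.$$
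Hence $\|v''\|>\|v'\|/2$, that is, $\|v''\|^2>1/5$. More than one fifth of all credit spent is therefore taken from $I^c$. At least $k/2$ units are spent, because each deleted index has used up its credit. So $I^c$ loses more than $k/10\ge|I^c|$ units, which is impossible. $\square$

For a matrix $H$, write $\|H\|_{\infty\to1}=\max u^THu'$, the maximum being over sign vectors $u,u'$.

LEMMA 5.2. *Let $\xi_1,\dots,\xi_k$ be iid, centered and square integrable, with covariance $\Gamma$. Let $H_{jl}=\langle\xi_j,\xi_l\rangle$ for $j\ne l$, and $H_{jj}=0$. Then*
$$E\|H\|_{\infty\to1}\le k^2\|\Gamma\|_{\rm op}+4\sqrt2\,k^{3/2}\|\Gamma\|_{\rm HS}.$$

*Proof.* Let $\varepsilon_j$ be independent fair signs. Let $V$ be a bounded set and $I$ a set of indices. We have $E|\langle v,\xi_j\rangle|\le\|\Gamma^{1/2}v\|$. Symmetrization and the contraction principle [6, Chapter 11] therefore give
$$E\sup_{v\in V}\sum_{j\in I}|\langle v,\xi_j\rangle|\le|I|\sup_{v\in V}\|\Gamma^{1/2}v\|+2E\sup_{v\in V}\Big\langle v,\sum_{j\in I}\varepsilon_j\xi_j\Big\rangle.\tag{5.1}$$
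Fix $I$. For $u\in\{\pm1\}^I$ put $v_u=\sum_{i\in I}u_i\xi_i$. Applying (5.1) with $V=\{\Gamma^{1/2}x:\|x\|\le1\}$ yields
$$E\max_u\|\Gamma^{1/2}v_u\|=E\sup_{\|x\|\le1}\sum_{i\in I}|\langle\Gamma^{1/2}x,\xi_i\rangle|\le|I|\|\Gamma\|_{\rm op}+2\sqrt{|I|}\,\|\Gamma\|_{\rm HS}.$$

Let $H^I$ keep the entries of $H$ in $I\times I^c$ and be zero elsewhere. Then $\|H^I\|_{\infty\to1}=\max_u\sum_{j\in I^c}|\langle v_u,\xi_j\rangle|$. Condition on $(\xi_i)_{i\in I}$, and apply (5.1) to the index set $I^c$ with $V=\{v_u\}$. After averaging over $(\xi_i)_{i\in I}$, the last term of (5.1) equals
$$2\sum_{i\in I}E\Big|\Big\langle\xi_i,\sum_{j\in I^c}\varepsilon_j\xi_j\Big\rangle\Big|\le2|I|\sqrt{|I^c|}\,\|\Gamma\|_{\rm HS}.$$
Combining the last two displays,
$$E\|H^I\|_{\infty\to1}\le|I||I^c|\|\Gamma\|_{\rm op}+2\sqrt{|I||I^c|}\big(\sqrt{|I|}+\sqrt{|I^c|}\big)\|\Gamma\|_{\rm HS}\le\tfrac14k^2\|\Gamma\|_{\rm op}+\sqrt2\,k^{3/2}\|\Gamma\|_{\rm HS}.$$
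Since $H$ has zero diagonal, it equals four times the average of $H^I$ over all subsets $I$. The triangle inequality completes the proof. $\square$

LEMMA 5.3. *Let $Ee=0$ and $E|e|^\tau\le1$. Then $|E\chi(e)|\le a^{1-\tau}$, and for every $y\in\mathbb R$,*
$$yE\chi(y+e)\ge|y|\{\min(|y|,a)-a^{1-\tau}\},\qquad E\chi(y+e)^2\le8\min(y^2,a^2)+4a^{2-\tau}.$$

*Proof.* If $|y|\le a$, then $|\chi(y+e)-(y+e)|\le|e|1\{|e|>a\}$. Hence $|E\chi(y+e)-y|\le a^{1-\tau}$. This proves the first claim, and the second for $|y|\le a$. The case $|y|>a$ follows because $y\mapsto E\chi(y+e)$ is nondecreasing.

For the third claim, use $|\chi(y+e)|\le\min(|y|,2a)+\min(|e|,2a)$ and $\min(e^2,4a^2)\le2a^{2-\tau}|e|^\tau$. $\square$

5.2. *Proof of Theorem 3.1.* We may assume $\Delta>0$. Let $\xi_j$ be the $j$-th block mean of the uncorrupted sample minus $\theta$, and define $H$ as in Lemma 5.2. The covariance of $\xi_j$ is at most $\Sigma/b$, and $b\ge N/(2k)$. Hence
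$$E\|H\|_{\infty\to1}\le12k^2\Delta.\tag{5.2}$$

Put $t=1750k\Delta$. Call a set $I$ *admissible* if
$$\|H_I\|_{\rm op}\le t\quad\text{and}\quad|\langle\theta,\xi_j\rangle|\le9\|\theta\|\sqrt{\|\Sigma\|_{\rm op}/b}\ \text{ for all }j\in I.$$
The empty set is admissible, and so is every subset of an admissible set. Let $M$ be the least number of indices whose removal from $\{1,\dots,k\}$ leaves an admissible set.

*Step 1: the mean of $M$.* We use Grothendieck's factorization [25]. It states that any real matrix $H$ can be written as $D_1BD_2$, where $D_1,D_2$ are nonnegative diagonal matrices with $\operatorname{tr}D_1^2=\operatorname{tr}D_2^2=1$, and $\|B\|_{\rm op}\le1.8\|H\|_{\infty\to1}$.

Put $c_j=\|B\|_{\rm op}(D_{1,jj}^2+D_{2,jj}^2)/2$. Then
$$|x^THx|\le\sum_jc_jx_j^2,\qquad\sum_jc_j\le1.8\|H\|_{\infty\to1}.$$
Removing the indices with $c_j>t$ secures the first admissibility condition, and there are at most $1.8\|H\|_{\infty\to1}/t$ of them. By Chebyshev's inequality, each index violates the second condition with probability at most $1/81$. Thus (5.2) gives
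$$EM\le\frac{1.8\cdot12}{1750}\,k+\frac k{81}\le\frac k{40}.$$

*Step 2: concentration.* Changing one $\xi_j$ changes $M$ by at most one, because $j$ can be dropped from any admissible set. The bounded differences inequality [6, Theorem 6.2] gives
$$P(M>3k/40)\le\exp\{-2(k/20)^2/k\}=e^{-k/200}.$$

*Step 3: the filter.* Suppose $M\le3k/40$. Take a largest admissible set and remove the blocks that contain a replaced vector. This leaves an admissible set $I$ of uncorrupted blocks with $|I|\ge0.9k$. For distinct $j,l\in I$,
$$G_{jl}-\|\theta\|^2=H_{jl}+\langle\theta,\xi_j\rangle+\langle\theta,\xi_l\rangle.$$
Therefore
$$\|(G-\|\theta\|^2U)_I\|_{\rm op}\le t+18k\|\theta\|\sqrt{\|\Sigma\|_{\rm op}/b}\le kr.$$
Since $\|U_I\|_{\rm op}\le k$, Lemma 5.1 gives the upper bound in (3.1).

For the lower bound, let $S$ be the final set produced from $G-zU$. Then $|S\cap I|\ge0.4k$, so $\|U_{S\cap I}\|_{\rm op}\ge0.4k-1\ge k/3$. Hence
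$$k\operatorname{Fil}(G-zU)\ge\|(G-zU)_{S\cap I}\|_{\rm op}\ge\tfrac k3\big|z-\|\theta\|^2\big|-kr.$$

Finally, $r\le1750\Delta+26\|\theta\|\sqrt\Delta$. Taking $z=0$, (3.2) follows from the inequalities $26\|\theta\|\sqrt\Delta\le\|\theta\|^2/6+1014\Delta$ and $52\|\theta\|\sqrt\Delta\le\|\theta\|^2+676\Delta$. $\square$

5.3. *Proof of Theorem 3.2.* Since $\eta\le1$, we have $k\le N$ and $a\ge1$. At most $s\le k/40$ of the vectors (3.4) are corrupted, so Theorem 3.1 applies. It remains to bound the mean $\theta$ and the covariance of an uncorrupted $Z$. We will use the identities
$$a^{1-\tau}=\eta^\gamma,\qquad a^{2-\tau}\eta=\eta^{2\gamma},\qquad a=\eta^{\gamma-1}.$$

Write $Du=\sum_iw_iu(X_i)$ and $e=\sum_iw_i\epsilon_i$. Up to sign, each $(p+1)w_i$ is a Vandermonde determinant of points of $\mathbb I$, so $|w_i|\le1/(p+1)$. Thus $|Du|\le\|u\|_\infty$. By Minkowski's inequality, $e$ satisfies the assumptions of Lemma 5.3 conditionally on the design. By the Cauchy–Schwarz inequality,
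$$E(Du)^2\le\|u\|_\pi^2\le\pi_+\langle C_hu,u\rangle_h\le\pi_+\|u\|_h^2.\tag{5.3}$$

Let $g$ be $f-f_0$ minus its $L^2(\pi)$ projection onto $\mathcal P_p$, and let $B=\|g\|_\infty$. Because $D$ annihilates $\mathcal P_p$,
$$\langle Z,u\rangle_h=\chi(Dg+e)\,Du.$$
By Lemma 5.3 and (5.3), we may take $\Sigma=\pi_+\{8\min(B^2,a^2)+4a^{2-\tau}\}C_h$. Then (2.3) gives
$$\Delta\le\sqrt2\,\pi_+\{8\eta\min(B^2,a^2)+4\eta^{2\gamma}\}.\tag{5.4}$$

*Type I error.* Here $g=0$. Lemma 5.3 and (5.3) give $|\langle\theta,u\rangle_h|\le\eta^\gamma\sqrt{\pi_+}\,\|u\|_h$, so $\|\theta\|_h^2\le\pi_+\eta^{2\gamma}$. By (3.2) and (5.4), with probability at least $1-e^{-k/200}$,
$$T_{k,h}\le(3+16800\sqrt2)\,\pi_+\eta^{2\gamma}\le d_n(k,h).$$

*Type II error.* The constants $C_1,C_2,c_1,c_2$ below depend only on $(m,\pi_-,\pi_+)$, and $C_0\ge1$ is chosen last. Put $v=\|g\|_\pi$ and $\bar v=\min(v,a)$. We have $v\ge C_0(h^m+\eta^\gamma)$. Also $a=\eta^{\gamma-1}\ge C_0\eta^\gamma$, because $\eta\le1/C_0$. Hence
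$$\bar v\ge C_0\eta^\gamma.\tag{5.5}$$

Since $p\le m$, we have $J(g)=J(f-f_0)\le1$. Applying (2.4) with the given $h$ and with $h=1$ yields, for some $C_1\ge1$,
$$\|g\|_h\le C_1v,\qquad B\le C_1\max(v,1).$$
As $a\ge1$, it follows that
$$v\min(1,a/B)\ge\bar v/C_1,\qquad\min(B,a)\le C_1\max(\bar v,1).\tag{5.6}$$

Let $\Gamma_\pi$ be the Gram matrix of $1,x,\dots,x^{p-1}$ in $L^2(\pi)$, with determinant one if $p=0$. The function $g$ is orthogonal to these monomials. Andréief's identity, applied to (3.3), therefore gives
$$E(Dg)^2=\frac{(p+1)!}{(p+1)^2}\det(\Gamma_\pi)\,v^2\ge c_1v^2.$$
The inequality holds because $\Gamma_\pi$ dominates $\pi_-$ times the corresponding Lebesgue Gram matrix.

Since $|Dg|\le B$, we have $|Dg|\min(|Dg|,a)\ge(Dg)^2\min(1,a/B)$. Lemma 5.3, (5.3) and (5.6) now give
$$\langle\theta,g\rangle_h\ge\min(1,a/B)\,E(Dg)^2-\eta^\gamma E|Dg|\ge v\,(c_1\bar v/C_1-\eta^\gamma).$$
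Take $C_0\ge2C_1/c_1$. Using (5.5) and dividing by $\|g\|_h\le C_1v$, we obtain $\|\theta\|_h\ge c_2\bar v$ with $c_2=c_1/(2C_1^2)$.

Next, (5.4)–(5.6) and $\eta\le\eta^{2\gamma}$ give
$$\Delta\le C_2(\eta\bar v^2+\eta^{2\gamma})\le2C_2\bar v^2/C_0.$$
By (5.5), also $d_n(k,h)\le24000\pi_+\bar v^2/C_0$. So by (3.2), with probability at least $1-e^{-k/200}$,
$$T_{k,h}-d_n(k,h)\ge\Big(\frac{c_2^2}6-\frac{5600C_2+24000\pi_+}{C_0}\Big)\bar v^2.$$
The right side is positive once $C_0$ is large enough. $\square$

*Proof of Corollaries 3.3 and 4.1.* The Type I error of $\phi$ is at most $\sum_{i\ge0}(\alpha/2)^{2^i}\le\alpha$.

For the power, let $k$ be the first $k_i$ with $k_i\ge200\log(1/\beta)$. Then $k\le400L$. If $c_*$ is small, then $N\ge n/(2m+2)$ and $k\le N$. At $h=h(k)$,
$$\eta=h^{m/\gamma}+k/N\le(k/N)^{4/5}+k/N,$$
which is at most $1/C_0$ for small $c_*$. Moreover,
$$h^m+\eta^\gamma\le2h^m+(k/N)^\gamma\le Cr_n(L),$$
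where $C$ depends only on $m$. Theorem 3.2 gives Corollary 3.3.

For $\phi^{\rm ad}$, a union bound over the $Q$ bandwidths controls the level. Since $h(k)\in[1/n,1]$, the grid contains some $h\in[h(k),2h(k)]$. Using this $h$ does not increase $\eta$, and it multiplies $h^m$ by at most $2^m$. $\square$

5.4. *Proof of Theorem 3.4.* Let $Q_0$ be a null law and $Q_1$ a mixture of alternative laws. Put
$$\mathcal K=\mathrm{KL}(Q_0\|Q_1)+\mathrm{KL}(Q_1\|Q_0).$$
Suppose that a test has errors at most $\alpha,\beta\le1/4$. As in [15], data processing gives
$$\mathrm{KL}(Q_1\|Q_0)\ge\mathrm{KL}\big(\mathrm{Ber}(3/4)\,\|\,\mathrm{Ber}(\alpha)\big)\ge\tfrac34\log(1/\alpha)-0.57\ge\tfrac13\log(1/\alpha).$$
The symmetric bound holds for $\beta$. Hence
$$\mathcal K\ge\tfrac13\log\{1/(\alpha\beta)\}.\tag{5.7}$$

Take $f_0=0$ and the uniform design. Fix a smooth function $\psi$ that is compactly supported in $(0,1)$, is orthogonal to $\mathcal P_m$, and has $\|\psi\|_\infty=1$. For $1\le d\le n$ and independent fair signs $\omega_j$, let
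$$g_\omega(x)=A\sum_{j=1}^d\omega_j\psi(dx-j+1).$$
The distance from $g_\omega$ to $\mathcal P_p$ is $A\|\psi\|_2$. Also $J(g_\omega)\le1$ provided that $A\le d^{-m}J(\psi)^{-1/2}$. We call the $d$ intervals $((j-1)/d,j/d)$ cells.

*Heavy tails and contamination.* Put
$$q=\frac{\sqrt{dL}+L}{20n}\le\frac1{10},\qquad A=\min\{q^\gamma/4,\ d^{-m}J(\psi)^{-1/2}\}.$$
For $f=0$ or $f=g_\omega$, let $Y=\frac12q^{-1/\tau}\delta\zeta$. Here $\zeta\in\{\pm1\}$ has conditional mean $E(\zeta\mid X)=2q^{-\gamma}f(X)\in[-1/2,1/2]$, and $\delta\sim\mathrm{Ber}(q)$ is independent of $(X,\zeta)$. Then $E(Y\mid X)=f(X)$. The conditional $L^\tau$ norm of $Y-f(X)$ is at most $3/4$, so A2 holds. Let $Q_0$ and $Q_1$ be the null law and the mixture over $\omega$ of the uncorrupted sample.

Call an observation *active* if $\delta_i=1$. Call it *crowded* if it is active and shares its cell with another active observation. The number $N^*$ of crowded observations has the same law under $Q_0$ and $Q_1$. Considering $d\le L$ and $d>L$ separately,
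$$EN^*\le\min\{nq,(nq)^2/d\}\le L/10.$$

Suppose first that $s<L/2$, so that $\log(1/(\alpha\beta))>L/2$. We use no corruption. The ratio $dQ_1/dQ_0$ is a product over cells. A cell with at most one active observation contributes the factor one, after averaging over $\omega_j$. A cell with $l\ge2$ active observations contributes a factor in $[2^{-l},2^l]$. Thus $|\log(dQ_1/dQ_0)|\le N^*\log2$, and
$$\mathcal K\le2\log2\cdot L/10<L/6.$$
This contradicts (5.7).

Suppose next that $s\ge L/2$. Under $Q_1$, given all $(X_i,\delta_i)$, the signs of the active observations that are not crowded are fair, mutually independent, and independent of the other signs. Replacing the signs of the crowded observations by fresh fair signs therefore produces exactly $Q_0$. Let the adversary do this whenever $N^*\le s$. By Markov's inequality, $P(N^*>s)\le1/5$. Every test of level $\alpha$ then accepts with probability at least $1-\alpha-1/5>\beta$, on average over $\omega$.

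In both cases, $\rho_n^*\ge A\|\psi\|_2$. For some $c>0$ depending only on $m$, this means that
$$\rho_n^*\ge c\min\Big\{d^{-m},\Big(\frac{\sqrt{dL}+L}n\Big)^\gamma\Big\},\qquad1\le d\le n.$$
The choice $d=\lfloor(n/\sqrt L)^{2\gamma/(2m+\gamma)}\rfloor$ gives the first term of $r_n(L)$, and $d=1$ gives the second.

*Gaussian errors.* We carry out the computation of [15] conditionally on the design. Let $N_j$ be the number of design points in cell $j$. Let $a_j^2\le A^2N_j$ be the sum of $g_\omega(X_i)^2$ over these points, which does not depend on $\omega$. Given the design,
$$\frac{dQ_1}{dQ_0}=\prod_je^{-a_j^2/2}\cosh(a_jV_j),$$
where the $V_j$ are independent standard normal variables under $Q_0$.

The inequality $\log\cosh x\ge x^2/2-x^4/12$ gives $\mathrm{KL}(Q_0\|Q_1)\le\frac14\sum_jEa_j^4$. Jensen's inequality gives $\mathrm{KL}(Q_1\|Q_0)\le\sum_jE\log\cosh(a_j^2)\le\frac12\sum_jEa_j^4$. Since $\sum_jEN_j^2\le2n^2/d$, we obtain $\mathcal K\le3A^4n^2/(2d)$.

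This contradicts (5.7) when $A^2\le\sqrt{dL}/(3n)$. The first choice of $d$ above then yields the first term of $r_n(L)$. For the second term, take the single alternative $A\psi$ with $A^2=\min\{L/(4n),1/J(\psi)\}$. It has $\mathcal K\le nA^2<L/3$, which again contradicts (5.7). $\square$

5.5. *Proof of Theorem 4.2.* Take $f_0=0$. Every alternative $g$ satisfies $\|g\|_\infty\le\kappa\le\sigma$. For every $d\ge0$, it also satisfies
$$\|g\|_{L^2(P)}^2-\sum_{j\le d}\langle g,\varphi_j\rangle_{L^2(P)}^2\le\mu_{d+1}.\tag{5.8}$$
In particular, $\rho_n^*\le\sqrt{\mu_1}$.

*Upper bound.* Let $k$ be the smallest even integer not less than $200L$, so that $k\le201L$. Let $d$ be the largest index with $\mu_d\ge\sigma^2(\sqrt{dL}+L)/n$, and put $d=0$ if there is none.

If $d=0$ or $k>n$, then $\bar r^2\ge\mu_1/201$, because $\mu_1\le\kappa^2\le\sigma^2$. The bound $\rho_n^*\le\sqrt{\mu_1}$ then suffices.

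Otherwise, both $\mu_{d+1}$ and $\sigma^2(\sqrt{dL}+L)/n$ are at most $\bar r^2$. Apply Theorem 3.1 to $Z_i=Y_i(\varphi_1(X_i),\dots,\varphi_d(X_i))$, with $\Sigma=2\sigma^2I_d$. Then $\Delta\le402\bar r^2$. Reject when $\operatorname{Fil}(G)>4200\Delta$. Under the null, $\theta=0$. Under an alternative $g$, (5.8) gives $\|\theta\|^2\ge\|g\|_{L^2(P)}^2-\bar r^2$. By (3.2), both errors are at most $e^{-L}$ once $\|g\|_{L^2(P)}^2>\bar r^2+42000\Delta$.

*Lower bound.* Fix $d$ with $\mu_d>0$, and set
$$\rho^2=\frac1{50}\min\Big\{\mu_d,\frac{\sigma^2(\sqrt{dL}+L)}n\Big\},\qquad g_\omega=\frac\rho{\sqrt d}\sum_{j\le d}\omega_j\varphi_j.$$
Then $\|g_\omega\|_{L^2(P)}=\rho$, $\|g_\omega\|_{\mathcal H}\le1/\sqrt{50}$ and $\|g_\omega\|_\infty<\sigma/4$. Let $Y=\sigma\zeta$, where $\zeta\in\{\pm1\}$ and $E(Y\mid X)=f(X)$. The conditional variance is at most $\sigma^2$. Define
$$\Lambda_t=E_\omega\prod_{i=1}^n\{1+t\zeta_ig_\omega(X_i)/\sigma\},\qquad t=1,2.$$
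Thus $\Lambda_1=dQ_1/dQ_0$ and $\Lambda_2>0$. All expectations below are under $Q_0$.

With $x=4n\rho^2/\sigma^2$ and $\omega'$ an independent copy of $\omega$,
$$E\Lambda_2^2=E\Big(1+\frac{4\rho^2\omega^T\omega'}{d\sigma^2}\Big)^n\le\cosh(x/d)^d.$$
Considering $d\le L$ and $d>L$ separately, we get
$$\log E\Lambda_2^2\le\min\{x,x^2/(2d)\}\le0.16L.$$

Given the design, $\Lambda_1=\mathsf T_{1/2}\Lambda_2$, where $\mathsf T_{1/2}$ is the noise operator with correlation $1/2$ on $\{\pm1\}^n$. This operator contracts $L^2$. Hence
$$\mathrm{KL}(Q_1\|Q_0)\le\log E\Lambda_1^2\le\log E\Lambda_2^2.$$

For the other direction we use Borell's reverse hypercontractive inequality [5, 21]. For a positive function $F$ on the cube and exponents $q'\le p'<1$, it states that $\|\mathsf T_tF\|_{q'}\ge\|F\|_{p'}$ whenever $0\le t\le\sqrt{(1-p')/(1-q')}$. Here $\|\cdot\|_0$ denotes the geometric mean.

Take $q'=0$ and $p'=t=1/2$, and let $E'$ denote expectation given the design. Hölder's inequality gives $1=E'\Lambda_2\le(E'\Lambda_2^{1/2})^{2/3}(E'\Lambda_2^2)^{1/3}$. Therefore
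$$-E'\log\Lambda_1\le-2\log E'\Lambda_2^{1/2}\le\log E'\Lambda_2^2.$$
Averaging over the design and applying Jensen's inequality yields $\mathrm{KL}(Q_0\|Q_1)\le\log E\Lambda_2^2$.

Thus $\mathcal K\le0.32L<L/3$, and by (5.7) no test attains the errors $(\alpha,\beta)$ at separation $\rho$. Taking the supremum over $d$ completes the proof. $\square$
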